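\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Ce}{C_\epsilon}
\newcommand{\Psib}{\overline{\Psi}}
\newcommand{\reg}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{The Cost of Acquiring Transmitter CSI over Quasi-Static Multiple-Antenna Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the maximal rate at blocklength $n$ and error probability $\epsilon$ over a quasi-static multiple-input multiple-output (MIMO) fading channel when the transmitter must learn the channel from output feedback. If the transmitter is given the channel for free, the dispersion is known to be zero. We show that this property is lost when the channel has to be learned. Whenever water-filling leaves a transmit direction unused with positive probability at the outage boundary, the best feedback codes fall short of the outage capacity by a term of exact order $1/\sqrt n$. This covers Rayleigh and Rician channels with two or more transmit antennas. If feedback is confined to a training phase, we find the coefficient of this term in closed form, with a converse that covers all training strategies. Feedback during the data phase strictly lowers the coefficient but cannot remove it. With one receive antenna, it saves at most a vanishing fraction as the number of transmit antennas grows. We also determine the feedback capacity of the noncoherent block-fading channel to second order in the coherence time. For that channel, training is second-order optimal among all feedback strategies.
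\end{abstract}

\section{Introduction}

Consider a link with $t$ transmit and $r$ receive antennas whose fading matrix $H$ is random but fixed for the duration of a codeword. The usual benchmark is the outage capacity $\Ce$. If the transmitter has channel state information (CSI), it can water-fill over the eigenmodes of $H$, which raises the outage capacity when $t>1$~\cite{telatar,caire}.

For many channels, the largest rate at blocklength $n$ and error probability $\epsilon$ falls short of capacity by a multiple of $1/\sqrt n$~\cite{ppv}. Yang, Durisi, Koch, and Polyanskiy~\cite{ydkp} proved that quasi-static channels are an exception. Under regularity conditions on the fading,
\begin{equation}\label{eq:zero}
R^*(n,\epsilon)=\Ce+O\Big(\frac{\log n}{n}\Big),
\end{equation}
with or without CSI at either end. This result is the main justification for using outage capacity in the design of short-packet systems.

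The two ends are treated differently in~\eqref{eq:zero}. A receiver without CSI learns the channel from the codeword, and the cost of doing so is included. A transmitter with CSI (CSIT) is simply given $H$. Without channel reciprocity, it can obtain this knowledge only by sounding the channel and using feedback, out of the same time and energy that carry the data. We ask whether the outage capacity with CSIT remains a sharp benchmark once this cost is counted.

\paragraph*{Previous results}
The training overhead of a coherent receiver was optimized in~\cite{hh}. For transmitter CSI, Santipach and Honig~\cite{sh} optimized training and limited feedback for beamforming in a large-array limit. Kobayashi, Jindal, and Caire~\cite{kjc} found that optimized training in the zero-forcing downlink loses roughly the inverse square root of the coherence time. These works analyze particular schemes. Chen~\cite{chen} gave bounds valid for all feedback codes with one receive antenna, with emphasis on how the beamforming gain grows with $t$. Capacity results for unknown channels with feedback appear in~\cite{sp,lf}. For known channels, feedback does not improve the second-order term of parallel Gaussian channels~\cite{ft}, but it does improve that of some discrete channels~\cite{wsa}.

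Learning a beam while using it resembles a linear bandit on a sphere. The regret of that problem has square-root order and is attained by exploring and then committing~\cite{rt,zhc}; see~\cite{sharp} for recent work on sharp constants in a related model. We are not aware of an earlier second-order converse for the acquisition of CSIT.

\paragraph*{Contributions}
Let $\Ce$ denote the outage capacity with perfect CSIT. We introduce an explicit function $\Psi(H)$ of the eigenvalues of $HH^\dagger$, and write $\Psib$ for its average over the outage boundary. If feedback is used only during a training phase, then
\begin{equation}\label{eq:intro}
R^*=\Ce-\frac{\Psib}{\sqrt n}+o\Big(\frac1{\sqrt n}\Big).
\end{equation}
For $r=1$, the coefficient depends on the fading law only through $\Ce$:
\begin{equation}\label{eq:miso}
\Psib=2(t-1)\sqrt{e^{-\Ce}\,(1-e^{-\Ce})}.
\end{equation}
If $\Psib>0$ and feedback is available throughout, the back-off still has order $1/\sqrt n$, but its coefficient is strictly below $\Psib$. The gain comes from a transmitter that deliberately perturbs its beam when it sees that decoding is about to fail. This gain is specific to the outage criterion: for ergodic block fading, the coefficient is exactly $\E[\Psi(H)]$, even with unrestricted feedback.

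We do not determine the exact outage coefficient under unrestricted feedback. For $r=1$ we determine it up to a relative error that vanishes as $t\to\infty$ at fixed $\Ce$.

\paragraph*{Proof techniques}
Achievability combines the $\kappa\beta$ bound~\cite{ppv} with the principal-angle decoder of~\cite{ydkp}. That decoder need not know the precoder, so the precoder may depend on the feedback. The converse reduces coding to a statement about the Gram matrix of the input. This matrix determines the rate, and it is also the precision with which the transmitter has measured $H$. The two roles are played against each other by a Gaussian-prior argument of the type used in~\cite{rt}. Our central-limit argument under feedback is in the spirit of~\cite{ft}, and the idea of taking more risk when behind appears, for a different mechanism, in~\cite{wsa}.

\paragraph*{Notation}
We write $\|\cdot\|$ for the Frobenius norm, $\dagger$ for the conjugate transpose, $x\wedge y$ for $\min\{x,y\}$, and $\mathsf Q(\cdot)$ for the Gaussian tail function. Logarithms are natural. A \emph{standard} matrix has i.i.d.\ $\CN(0,1)$ entries. The letter $\kappa$ denotes positive constants that may change from line to line and depend neither on $n$ nor on the code.

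\section{System Model}

The input $x_i\in\mathbb C^{1\times t}$ and output $y_i\in\mathbb C^{1\times r}$ are related by
\begin{equation}
y_i=x_iH+w_i,\qquad i=1,\dots,n.
\end{equation}
Stacking rows gives $Y=XH+W$, where $W$ is standard and independent of $H\in\mathbb C^{t\times r}$. Throughout, $t\ge2$ and $H$ has a continuous density. Neither terminal knows $H$.

\begin{dfn}
An $(n,M,\epsilon)$ code with \emph{feedback horizon} $m\le n$ consists of:
\begin{enumerate}
\item encoders that compute $x_i$ from the message $J\in\{1,\dots,M\}$ and the outputs $y_1,\dots,y_{(i-1)\wedge m}$, such that $\|X\|^2\le n\rho$ for every message and every output sequence;
\item a decoder that estimates $J$ from $Y$ with maximal error probability at most $\epsilon$.
\end{enumerate}
The supremum of $(\log M)/n$ over such codes is denoted by $R^*_m(n,\epsilon)$.
\end{dfn}

The case $m=0$ is the no-CSI model of~\cite{ydkp}, and $m=n$ is unrestricted feedback. We call the first $m$ symbols a \emph{training phase} if $m=o(n)$. Training symbols may be adaptive and may carry data. All our converses also hold for average error probability and with $H$ known to the receiver. Since the feedback is noiseless and unlimited, they hold for every weaker feedback link as well.

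\section{Asymptotic Results and Preview}

Let $I(Q,H)=\log\det(I_r+H^\dagger QH)$. For $H\neq0$, let $\lambda_1\ge\dots\ge\lambda_t$ be the eigenvalues of $HH^\dagger$, with orthonormal eigenvectors $u_i$. The maximum $C(H)$ of $I(Q,H)$ over $Q\succeq0$, $\tr Q\le\rho$, is attained at
\begin{equation}
Q^*(H)=\sum_ip_iu_iu_i^\dagger,\qquad p_i=[\gamma-1/\lambda_i]^+,\qquad \sum_ip_i=\rho .
\end{equation}
Mode $i$ is \emph{active} if $\gamma\lambda_i>1$ and \emph{inactive} if $\gamma\lambda_i<1$. We call $H$ \emph{regular} if every mode is one or the other. The regular matrices form an open set $\reg$. Let $\Pi(H)$ be the projection onto the inactive modes. For an inactive mode $j$, put
\begin{equation}\label{eq:ab}
a_j=\frac1\gamma-\lambda_j,\qquad b_j=\sum_{i\text{ active}}\frac{p_i}{\gamma(\lambda_i-\lambda_j)},
\end{equation}
and define
\begin{equation}\label{eq:Psi}
\Psi(H)=2\sum_{j\text{ inactive}}\sqrt{a_jb_j}.
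\end{equation}
Each term of $b_j$ is at most $1/\lambda_i\le\gamma$. Hence $0<b_j\le t\gamma$ and $\Psi\le2t^{3/2}$. The function $\Psi$ is continuous on $\reg$.

Let $F(R)=\Pb[C(H)<R]$ and $\Ce=\sup\{R:F(R)\le\epsilon\}$, where $0<\epsilon<1$. The function $C$ is continuously differentiable away from $0$, and $\frac{d}{ds}C(sH)|_{s=1}=2\rho/\gamma>0$. Each unit-norm $\Theta$ therefore has a unique positive multiple $H(c,\Theta)$ with capacity $c$. The pair $(C(H),H/\|H\|)$ has a continuous density $\omega(c,\Theta)$, which is bounded for bounded $c$. For the quasi-static results we assume, as in~\cite{ydkp}, that
\begin{equation}\label{eq:growth}
f_0\triangleq F'(\Ce)=\int\omega(\Ce,\Theta)\,d\Theta>0 .
\end{equation}
Let $\mu$ be the law of $\Theta$ with density $\omega(\Ce,\cdot)/f_0$, and set
\begin{equation}
\Psib=\int\Psi(H(\Ce,\Theta))\,\mu(d\Theta)=\E[\Psi(H)\mid C(H)=\Ce].
\end{equation}
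If $\gamma\lambda_i=1$, then $C(H)=\sum_{k<i}\log(\lambda_k/\lambda_i)$, which depends only on $\Theta$. For a given $c>0$, this equals $c$ only on a null set. So $H(\Ce,\Theta)$ is regular for almost every $\Theta$.

We have $\Psib>0$ whenever $t>r$. The same holds whenever the density of $H$ is everywhere positive, because the outage boundary contains rank-one matrices. For $r=1$ we have $\gamma\lambda_1=e^{C(H)}$, and~\eqref{eq:Psi} gives~\eqref{eq:miso}.

Section~\ref{sec:train} proves~\eqref{eq:intro}. Section~\ref{sec:full} treats unrestricted feedback, first for quasi-static and then for block fading.

\section{Feedback Confined to a Training Phase}\label{sec:train}

\subsection{Achievability}

\subsubsection{Intuition}
The data symbols measure the channel along the active modes with energy of order $n$. They say nothing about the inactive modes, which the transmitter needs in order to aim. Sending energy $e\sqrt n$ along inactive mode $j$ wastes $a_je\sqrt n$ nats, provided the probing signal itself carries data. The aiming error that remains costs $b_j\sqrt n/e$ nats. The best choice of $e$ gives $2\sqrt{a_jb_j\,n}$, which explains~\eqref{eq:Psi}.

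\subsubsection{The Achievability Bound}
Consider schemes that send $t$ pilot symbols followed by three blocks of lengths $n_l>t+r$, $l=1,2,3$. A codeword is a triple of matrices $\Phi_l\in\mathbb C^{n_l\times t}$ with orthonormal columns. The input in block $l$ is $X_l=\sqrt{n_l}\,\Phi_lQ_l^{1/2}$. As in~\cite{ydkp}, define
\begin{equation}
T_l=(n_l-t-r)\log\frac{\det(Y_l^\dagger Y_l)}{\det\big(Y_l^\dagger(I-\Phi_l\Phi_l^\dagger)Y_l\big)}\ \ge0 .
\end{equation}
The covariance $Q_l$ may depend on the pilot outputs and on the pairs $(\Phi_k^\dagger Y_k,T_k)$, $k<l$, subject to the energy constraint and the feedback horizon. Let $T=T_1+T_2+T_3$, evaluated at the transmitted codeword.

\begin{thm}\label{thm:ach}
If $\Pb[T<nR]\le\epsilon-1/n$, then the scheme yields an $(n,M,\epsilon)$ code with $\log M\ge nR-(3rt+1)\log n$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:bounds}.
\end{IEEEproof}

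\subsection{Converse}

Fix any feedback code. Split time into at most two consecutive blocks, of lengths $n_1$ and $n_2$. Let $V_l=X_l^\dagger X_l$, $V=V_1+V_2$, and $\Sigma_l=I+H^\dagger V_lH/n_l$. Define
\begin{align}
L&=nC(H)-\sum_ln_lI(V_l/n_l,H),\\
N_l&=2\re\tr(\Sigma_l^{-1}H^\dagger X_l^\dagger W_l)+\tr\big((\Sigma_l^{-1}-I)(W_l^\dagger W_l-n_lI)\big).
\end{align}
Concavity of $I(\cdot,H)$ gives $L\ge0$.

\begin{thm}\label{thm:conv}
For $H$ in a bounded set, there is an output density $g(\cdot|H)$ such that
\begin{equation}\label{eq:dens}
\log\frac{p(Y|J,H)}{g(Y|H)}\le nC(H)-L+N_1+N_2+\kappa\Big(\log n+\frac{\|Y\|^2}{n^2}\Big).
\end{equation}
Consequently, the error probability given $H$ is at least
\begin{equation}\label{eq:errlb}
\Pb\big[nC(H)-L+N_1+N_2\le\log M-\kappa\log n\,\big|\,H\big]-\kappa/n .
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:bounds}.
\end{IEEEproof}

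\subsection{Asymptotic Analysis}

\begin{thm}\label{thm:train}
Assume~\eqref{eq:growth}. If $m/n\to0$ and $m/\sqrt n\to\infty$, then
\begin{equation}
R^*_m(n,\epsilon)=\Ce-\frac{\Psib}{\sqrt n}+o\Big(\frac1{\sqrt n}\Big).
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendices~\ref{app:ach} and~\ref{app:convtrain}.
\end{IEEEproof}

\begin{rem}
The usual dispersion term changes sign at $\epsilon=1/2$ and is caused by noise. The term in Theorem~\ref{thm:train} does not change sign. It is a loss in the mean of the information density, so averaging over the fading does not cancel it.
\end{rem}

\section{Unrestricted Feedback}\label{sec:full}

\subsection{Quasi-Static Fading}

Let $\nu_-$ and $\nu_+$ be the lower and upper limits of $\sqrt n\,(\Ce-R^*_n(n,\epsilon))$ as $n\to\infty$.

\begin{thm}\label{thm:full}
Assume~\eqref{eq:growth}.
\begin{enumerate}
\item If $\Psib=0$, then $\nu_-=\nu_+=0$.
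\item If $\Psib>0$, then $0<\nu_-\le\nu_+<\Psib$.
\item If $r=1$, then $\nu_-\ge\Psib-\kappa_0\sqrt{t\log t}$, where $\kappa_0$ is an absolute constant.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
See Appendices~\ref{app:ach} and~\ref{app:convfull}.
\end{IEEEproof}

Thus the $1/\sqrt n$ term vanishes if and only if water-filling uses all $t$ modes almost surely on the outage boundary.

\subsection{Block Fading}

Now let $H$ be redrawn independently every $n$ symbols, let codewords span arbitrarily many blocks, and limit the energy in each block to $n\rho$. Let $C_{\rm fb}(n)$ be the capacity per channel use with unrestricted feedback and no a priori CSI.

\begin{thm}\label{thm:erg}
If $\E\|H\|^3<\infty$, then
\begin{equation}
C_{\rm fb}(n)=\E[C(H)]-\frac{\E[\Psi(H)]}{\sqrt n}+o\Big(\frac1{\sqrt n}\Big).
\end{equation}
The expansion is attained with feedback confined to a training phase in each block.
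\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:erg}.
\end{IEEEproof}

\section{Numerical Illustration}

Take $r=1$ and $\Ce=1$ bit per channel use. By~\eqref{eq:miso}, $\Psib=t-1$ nats. A complex AWGN channel of the same capacity has, at $\epsilon=10^{-3}$, the coefficient $\sqrt{3/4}\,\mathsf Q^{-1}(10^{-3})\approx2.68$~\cite{ppv}. With four transmit antennas, the cost of learning the beam therefore already exceeds the AWGN penalty. The first two terms of~\eqref{eq:intro} reach $90\%$ of $\Ce$ at $n\approx208(t-1)^2$. This is about $1900$ for $t=4$ and about $10{,}000$ for $t=8$. These figures evaluate the expansion and are not finite-$n$ bounds.

\section{Conclusion}

The zero dispersion of quasi-static MIMO channels with CSIT relies on the CSI being free. When it must be learned through feedback, a $1/\sqrt n$ penalty returns as soon as water-filling leaves directions unused. We found this penalty exactly for training-based systems, and for block fading under arbitrary feedback. Two questions remain open: the exact outage coefficient under unrestricted feedback at fixed $t$, and the least feedback rate that attains~\eqref{eq:intro}.

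\appendices

\section{Auxiliary Lemmas Concerning Water-Filling}

For $H\ne0$ and $Q\succeq0$, define
\begin{equation}
\Delta(Q,H)=C(H)-I(Q,H)+(\tr Q-\rho)/\gamma .
\end{equation}
This function is convex in $Q$. Let $\Sigma_*=I+H^\dagger Q^*(H)H$ and $\Gamma=H\Sigma_*^{-1}H^\dagger$. The matrix $\Gamma$ is the gradient of $I(\cdot,H)$ at $Q^*(H)$, and $\Gamma u_i=(\lambda_i\wedge\gamma^{-1})u_i$. In this appendix and the following ones, $j$ ranges over inactive modes.

\begin{lemma}\label{lem:wf}
Let $\cK\subset\reg$ be compact.
\begin{enumerate}
\item[(a)] $\Delta(Q,H)\ge\sum_ja_ju_j^\dagger Qu_j$. If $H\in\cK$ and $\tr Q\le3\rho$, then $\|Q-Q^*(H)\|^2\le\kappa\Delta(Q,H)$.
\item[(b)] If $H\in\cK$, $\tr Q\le3\rho$, and $Z$ is small, then, with $\Delta=\Delta(Q,H)$,
\begin{equation}\label{eq:taylor}
\Delta(Q,H+Z)=\Delta+\ell(Z)+q_H(Z)+O\big(\sqrt\Delta\,\|Z\|^2+\|Z\|^3\big).
\end{equation}
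Here $\ell$ is real-linear with $|\ell(Z)|\le\kappa\sqrt\Delta\,\|Z\|$. The quadratic form $q_H$ is nonnegative, continuous in $H$, and independent of $Q$.
\item[(c)] If $Z$ has independent $\CN(0,S)$ columns, then $\E\,q_H(Z)\ge\sum_jb_ju_j^\dagger Su_j$. Equality holds if $S=\Pi S\Pi$.
\item[(d)] For all nonzero $H$ and $H'$,
\[
\Delta(Q^*(H'),H)\le\kappa\,(\|H\|^{-2}+\|H\|^3)\,\|H'-H\|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) Let $\Sigma=I+H^\dagger QH$. Since $\tr(\Gamma Q^*)=\rho/\gamma$,
\begin{equation}
\Delta=\tr\big((\gamma^{-1}I-\Gamma)Q\big)+\big[\tr(\Sigma_*^{-1}\Sigma)-r-\log\det(\Sigma_*^{-1}\Sigma)\big].
\end{equation}
The first term equals $\sum_ja_ju_j^\dagger Qu_j$, and the bracket is nonnegative. On bounded sets the bracket is at least $\|\Sigma-\Sigma_*\|^2/\kappa$. In singular-value coordinates, this controls the active block of $Q-Q^*$. The other blocks have squared norm at most $\kappa\tr(\Pi Q)$, because $Q\succeq0$, and so are controlled by the first term.

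(b) On $\reg$ the active eigenvalues are separated from the others. Hence $\gamma$, $C$, $\Pi$, and $Q^*$ are smooth there. The function $Z\mapsto\Delta(Q^*(H),H+Z)$ is nonnegative and vanishes at $0$. Its gradient is therefore zero, and we let $q_H$ be its second-order term. The $H$-derivatives of $\Delta$ are Lipschitz in $Q$, so Taylor's theorem and (a) give~\eqref{eq:taylor}.

(c) Use coordinates in which $H$ is diagonal. We have $\E\,q_H(Z)=\tr(BS)$ for some $B\succeq0$. For each diagonal unitary $U$ there is a diagonal unitary $U'$ with $UHU'=H$, and then $q_H(UZU')=q_H(Z)$. So $B$ is diagonal.

To find $B_{jj}$, add $z$ to the $(j,i)$ entry of $H$. This leaves $I(Q^*,H)$ unchanged. If $i$ is active, $\lambda_i$ grows by $|z|^2\lambda_i/(\lambda_i-\lambda_j)+O(|z|^4)$ and the other active eigenvalues do not move. Otherwise no active eigenvalue moves. Since $\partial C/\partial\lambda_i=p_i/(\gamma\lambda_i)$, summing over $i$ gives $B_{jj}=b_j$.

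(d) If $\|H'-H\|\ge\|H\|/2$, use $\Delta\le C(H)\le\rho\|H\|^2$. Otherwise, the water level is at most $\bar\gamma=\kappa(1+\|H\|^{-2})$ along the segment from $H$ to $H'$.

The even function $\phi(\sigma)=[\gamma-\sigma^{-2}]^+$ is $2\bar\gamma^{3/2}$-Lipschitz in $\sigma$ and $1$-Lipschitz in $\gamma$. The total power has slope at least $1$ in $\gamma$, so $\gamma$ is $\kappa\bar\gamma^{3/2}$-Lipschitz in $H$. Moreover, $Q^*$ is the upper-left block of $\phi$ applied to $\left(\begin{smallmatrix}0&H\\H^\dagger&0\end{smallmatrix}\right)$. Lipschitz functions of Hermitian matrices are Lipschitz in Frobenius norm. Thus, with $Q=Q^*(H)$ and $Q'=Q^*(H')$,
\[
\|Q'-Q\|\le\kappa(1+\|H\|^{-3})\|H'-H\|.
\]
Finally,
\[
\Delta(Q',H)\le I(Q,H)-I(Q',H)+I(Q',H')-I(Q,H').
\]
This mixed difference is at most $\kappa(\|H\|+\|H\|^3)\|Q'-Q\|\,\|H'-H\|$.
\end{IEEEproof}

We use two consequences repeatedly. By~\eqref{eq:taylor}, moving a regular $H$ by $O(n^{-1/2})$ changes $(\sqrt n\,\Delta(Q,H))\wedge B$ by $o(1)$ for each fixed $B$. By the energy constraint and convexity,
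\begin{equation}\label{eq:Lreg}
L\ge\sum_ln_l\Delta(V_l/n_l,H)\ge n\Delta(V/n,H).
\end{equation}

The next lemma says that no amount of adaptivity beats $\Psi$ on average.

\begin{lemma}\label{lem:bayes}
Let $\cK\subset\reg$ be compact and $\delta>0$. There are $A$ and $B$ with the following property. Let $H_0\in\cK$, let $P$ be either $I$ or $\Pi(H_0)$, and let $H=H_0+n^{-1/4}AP\Xi$ with $\Xi$ standard. An observer who knows $H_0$, and may randomize, uses the channel adaptively with input Gram matrix $V$. It then selects $Q$ with $nQ\succeq V$ and $\tr Q\le\rho$. If $P=\Pi(H_0)$, assume also that $\tr V\le\eta_nn$ for a fixed sequence $\eta_n\to0$. Then, uniformly in $H_0$ and in the observer,
\begin{equation}
\E\big[(\sqrt n\,\Delta(Q,H))\wedge B\big]\ge\Psi(H_0)-\delta-o(1).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Adaptivity does not affect the likelihood. Given the observer's data, $H=\hat H+n^{-1/4}Z$, where $Z$ has independent $\CN(0,S)$ columns and
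\[
S=P\,(A^{-2}I+n^{-1/2}PVP)^{-1}P\preceq A^2I.
\]
Since $\hat H$ is a conditional mean, $\hat H-H_0=O_P(n^{-1/4})$. Evaluate $u_j$, $a_j$, $b_j$, and $q$ at $\hat H$. Put $d=\sqrt n\,\Delta(Q,\hat H)$ and $e_j=\sqrt n\,u_j^\dagger Qu_j$, so that $d\ge\sum_ja_je_j$. The Cauchy--Schwarz inequality gives
\[
u_j^\dagger Su_j\ge\frac{\|Pu_j\|^4}{A^{-2}\|Pu_j\|^2+n^{-1/2}\|V^{1/2}Pu_j\|^2}.
\]
If $P=I$, this is at least $1/(A^{-2}+e_j)$. If $P=\Pi(H_0)$, then $\|u_j-Pu_j\|=O_P(n^{-1/4})$, and so $n^{-1/4}\|V^{1/2}Pu_j\|\le\sqrt{e_j}+O_P(\sqrt{\eta_n})$. The same bound then holds up to $o_P(1)$. By Lemma~\ref{lem:wf}(c),
\begin{equation}\label{eq:amgm}
d+\E[q(Z)\mid\text{data}]\ge\sum_j\Big(a_je_j+\frac{b_j}{A^{-2}+e_j}\Big)-o_P(1)\ge\Psi(H_0)-\frac{\kappa}{A^2}-o_P(1).
\end{equation}
Choose $A$ large. Next choose $\zeta$ so large that restricting to $\{\|Z\|\le\zeta\}$ changes $\E\,q(Z)$ and the total probability by as little as we like. On this symmetric event, \eqref{eq:taylor} gives
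\[
\sqrt n\,\Delta(Q,H)=d+\ell'(Z)+q(Z)+o(1+\sqrt d),
\]
where $\ell'$ is linear and $|\ell'(Z)|\le\kappa\zeta\sqrt d$. Finally choose $B$ large. If $d>B/2$, the expression exceeds $B/4$, which is enough because $\Psi$ is bounded. If $d\le B/2$, it is below $B$, the linear term averages to zero, and~\eqref{eq:amgm} applies. Outside the event we use $\Delta\ge0$.
\end{IEEEproof}

\section{Proofs of Theorems~\ref{thm:ach} and~\ref{thm:conv}}\label{app:bounds}

\subsection{Theorem~\ref{thm:ach}}
Consider the channel from $(\Phi_1,\Phi_2,\Phi_3)$ to the three column spans of $Y_1,Y_2,Y_3$, with the fading and the precoding rule as part of the channel. The law of $T$ does not depend on the input, because the noise is isotropic.

Let the $\Phi_l$ be independent and Haar distributed. Then each $Y_l$ is isotropic given $H$ and the past, so the three spans are independent and uniform. Call this output law $P_0$. Under $P_0$, for fixed $\Phi_l$, the reciprocal of the determinant ratio in $T_l$ is a product of independent $\mathrm{Beta}(n_l-t-i+1,t)$ variables, $i=1,\dots,r$. Each has moment of order $-(n_l-t-r)$ at most $n^t$; see the achievability proofs in~\cite{ydkp}. Hence
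\begin{equation}\label{eq:mgf}
\E_{P_0}[e^T]\le n^{3rt}.
\end{equation}
The $\kappa\beta$ bound~\cite[Th.~25]{ppv} gives a code with maximal error at most $\epsilon$ and $M\ge\kappa_\tau/\sup\beta_{1-\epsilon+\tau}$. Here $\kappa_\tau$ is the least $P_0$-probability of a test that accepts with probability at least $\tau$ under every input. The quantity $\beta_\alpha$ is the least $P_0$-probability of a test that accepts with probability at least $\alpha$ under a given input, and the supremum is over inputs. Since $P_0$ is a mixture of output laws, $\kappa_\tau\ge\tau$. Take $\tau=1/n$. The test $T\ge nR$ and~\eqref{eq:mgf} give $\beta_{1-\epsilon+\tau}\le n^{3rt}e^{-nR}$.

\subsection{Theorem~\ref{thm:conv}}
For block $l$, take an $n^{-2}$-net of $\{Q\succeq0:\tr Q\le n\rho/n_l\}$ with at most $n^\kappa$ points. Average, over the net, the densities under which the rows of $Y_l$ are i.i.d.\ $\CN(0,I+H^\dagger QH)$. Let $g$ be the product of these averages over the blocks.

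Keep only the net point nearest to $V_l/n_l$, and then replace it by $V_l/n_l$. This costs at most the last term of~\eqref{eq:dens}. The remaining log-likelihood ratio in block $l$ is
\[
n_l\log\det\Sigma_l+\tr(\Sigma_l^{-1}Y_l^\dagger Y_l)-\|W_l\|^2=n_lI(V_l/n_l,H)+N_l .
\]
This proves~\eqref{eq:dens}. For any $g$, the probability that $J$ is decoded correctly while the left side of~\eqref{eq:dens} is at most $\log(M/n)$ is at most $1/n$~\cite{vh,ppv}. Together with $\Pb[\|Y\|^2>n^2\mid H]\le\kappa/n$, this gives~\eqref{eq:errlb}.

For later use, put $\xi_l=\|X_l^\dagger W_l\|+\|W_l^\dagger W_l-n_lI\|$. Both matrices are sums of martingale differences, so
\begin{equation}\label{eq:xi}
|N_l|\le\kappa\xi_l,\qquad\E[\xi_l^2\mid H]\le\kappa\big(n_l+\E[\tr V_l\mid H]\big)\le\kappa n .
\end{equation}

\section{Proof of the Achievability Parts of Theorems~\ref{thm:train} and~\ref{thm:full}}\label{app:ach}

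\subsection{The Training Scheme}
Fix $\delta\in(0,1)$; in this appendix $\kappa_\delta$ may depend on it. Let $n_1=m-t$, and let $n_2$ and $n_3$ differ by at most one. Send the pilots $(\delta\sqrt n)^{1/2}I_t$, which give the estimate $\tilde H=H+(\delta\sqrt n)^{-1/2}W_0$. With all quantities evaluated at $\tilde H$, define
\[
E=\delta I+\sum_j\Big(\sqrt{b_j/a_j}\wedge\delta^{-1}\Big)u_ju_j^\dagger,\qquad Q_1=Q^*(\tilde H)+\frac{\sqrt n}{n_1}E .
\]
The matrix $E$ is a bounded continuous function of $\tilde H\in\reg$. After block 1, form
\[
\hat H=(n_1Q_1)^{-1/2}\Phi_1^\dagger Y_1=H+(n_1Q_1)^{-1/2}W_1',
\]
where $W_l'=\Phi_l^\dagger W_l$ is standard. Then use
\[
Q_2=Q_3=(1-\theta)Q^*(\hat H),\qquad\theta=\frac{\sqrt n\,(t\delta+\tr E)}{(n-m)\rho}.
\]
The total energy is $(n-t)\rho$, and the feedback horizon is $m$.

\subsection{Expansion of the Metric}
Put $M_l=Q_l^{1/2}H+W_l'/\sqrt{n_l}$ and $S_l=W_l^\dagger(I-\Phi_l\Phi_l^\dagger)W_l/n_l$. Then
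\[
T_l=(n_l-t-r)\big[\log\det(S_l+M_l^\dagger M_l)-\log\det S_l\big].
\]
The event that $\|S_l-I\|>1/2$ for some $l$ is independent of $H$. Its probability is smaller than any power of $1/n$, and we discard it. Off this event, the bracket has bounded first and second derivatives in $(M_l,S_l)$, uniformly in $M_l$. Hence, uniformly in $H$,
\begin{equation}\label{eq:metric}
T_l=(n_l-t-r)I(Q_l,H)+\sqrt n\,G_{l,n}+O_{L^2}(1).
\end{equation}
Here $G_{l,n}$ is linear in $(W_l',S_l-\E S_l)$, has conditional mean zero given $H$ and the past, and has variance at most $\kappa n_l/n$.

Let $D_n=n^{-1/2}\big(nC(H)-\sum_l(n_l-t-r)I(Q_l,H)\big)$. We have $I(Q_1,H)\ge I(Q^*(\tilde H),H)$ and $I((1-\theta)Q,H)\ge(1-\theta)I(Q,H)$. So Lemma~\ref{lem:wf}(d) gives
\begin{equation}\label{eq:dom}
0\le D_n\le\kappa_\delta\Big[C(H)+(\|H\|^{-2}+\|H\|^3)\big(1+\|W_0\|^2+\|W_1'\|^2\big)\Big].
\end{equation}

Now let $H$ tend to a regular limit as $n\to\infty$, and evaluate $E$, $\Gamma$, and $q$ at that limit. Let $e_j$ be the eigenvalue of $E$ on $u_j$. Since $n_1/\sqrt n\to\infty$, the error $n^{1/4}(\hat H-H)$ converges in law to a matrix $Z$ with independent $\CN(0,\sum_ju_ju_j^\dagger/e_j)$ columns. Since also $n_1=o(n)$, Lemma~\ref{lem:wf} gives
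\begin{align}
n_1\big(I(Q_1,H)-C(H)\big)/\sqrt n&\to\tr(\Gamma E),\\
n_l\big(I(Q_l,H)-C(H)\big)/\sqrt n&\to-\frac{t\delta+\tr E}{2\gamma}-\frac{q(Z)}2,\qquad l=2,3,\label{eq:blocklim}
\end{align}
jointly in law. By the central limit theorem, $(G_{1,n},G_{2,n},G_{3,n})\to(0,G_2,G_3)$. Here $G_2$ and $G_3$ are independent centered Gaussians of equal variance $v>0$, independent of $Z$. Thus $U_n=(nC(H)-T)/\sqrt n$ converges in law to
\[
U=\frac{t\delta}\gamma+\sum_ja_je_j+q(Z)-G_2-G_3 .
\]
By Lemma~\ref{lem:wf}(c) and the bounds $a_j\le1/\gamma$ and $b_j\le t\gamma$,
\begin{equation}\label{eq:meanU}
\E U=\frac{t\delta}\gamma+\sum_j\Big(a_je_j+\frac{b_j}{e_j}\Big)\le\Psi+\kappa\delta(\gamma+\gamma^{-1}).
\end{equation}

\subsection{The Error Probability}
Let $R=\Ce-\nu/\sqrt n$ and $u=\sqrt n\,(C(H)-R)$. Then $T<nR$ exactly when $U_n>u$.

Suppose $C(H)>\Ce+1$. The function $I(Q,\cdot)$ is Lipschitz, uniformly over $\tr Q\le\rho$. By~\eqref{eq:metric}, $T<nR$ then requires $\|\hat H-H\|\ge1/\kappa$ or a noise term of order $n$. This has probability $O(1/n)$, uniformly in $H$.

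Suppose $R<C(H)\le\Ce+1$. By~\eqref{eq:metric} and~\eqref{eq:dom}, $\Pb[U_n>u\mid H]\le\kappa_\delta/u^2$.

For $u<0$, the difference $\Pb[U_n>u\mid H]-1$ is nonpositive. Changing variables from $C(H)$ to $u$, we may therefore apply the reverse Fatou lemma:
\begin{equation}\label{eq:fatou}
\limsup_n\sqrt n\,\big(\Pb[T<nR]-F(R)\big)\le f_0\int\mu(d\Theta)\int\big(\Pb[U>u]-1\{u<0\}\big)\,du .
\end{equation}
The inner integral equals $\E U$. By~\eqref{eq:meanU}, the right side is at most $f_0(\Psib+\kappa\delta)$. Since $F(R)=\epsilon-f_0\nu/\sqrt n+o(1/\sqrt n)$, Theorem~\ref{thm:ach} applies whenever $\nu>\Psib+\kappa\delta$. Letting $\delta\to0$ proves achievability in Theorem~\ref{thm:train}. It also gives $\nu_+\le\Psib$.

\subsection{Strict Improvement with Unrestricted Feedback}
Let $\Psib>0$. Choose $\Theta_0$ with $\omega(\Ce,\Theta_0)>0$ such that $H_0=H(\Ce,\Theta_0)$ is regular and has an inactive mode. By Lemma~\ref{lem:wf}(c), there is $Z_0=\Pi(H_0)Z_0$ with $q_{H_0}(Z_0)>0$. Let $\mathcal O$ be a small cap around $\Theta_0$.

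After block 2, the transmitter computes $z=(T_2-n_2R)/\sqrt n$. If $\hat H/\|\hat H\|\in\mathcal O$ and $z\in[-\tau-1,-\tau]$, it uses $\hat H+n^{-1/4}Z_0$ in place of $\hat H$ in block 3. The bounds leading to~\eqref{eq:fatou} are unaffected.

In the limit, by~\eqref{eq:blocklim},
\[
z=\tfrac12\big(u-(t\delta+\tr E)/\gamma-q(Z)\big)+G_2 .
\]
Without the perturbation, the decoding margin is $u-U=2z+k+G_3-G_2$, where $k=\tr(\Gamma E)$. The perturbation subtracts $q(Z,Z_0)+q(Z_0)/2$, where $q(\cdot,\cdot)$ is the bilinear form of $q$. The term $q(Z,Z_0)$ is a centered Gaussian of some variance $w$.

For fixed $(Z,G_2,G_3)$, change variables from $u$ to $z$. For $\Theta\in\mathcal O$, the inner integral in~\eqref{eq:fatou} decreases by
\begin{equation}\label{eq:gain}
2\int_{-\tau-1}^{-\tau}\left[\mathsf Q\Big(\frac{q(Z_0)/2-k-2z}{\sqrt{2v+w}}\Big)-\mathsf Q\Big(\frac{-k-2z}{\sqrt{2v}}\Big)\right]dz .
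\end{equation}
On $\mathcal O$ and for all small $\delta$, the $e_j$ are bounded away from $0$ and $\infty$. Hence $k$ and $q(Z_0)$ are bounded, and $v$ and $w$ are bounded away from $0$ and $\infty$. For a large fixed $\tau$, the Gaussian with the larger variance has the larger tail. So~\eqref{eq:gain} is at least some $g_0>0$ that does not depend on $\delta$. Letting $\delta\to0$ gives $\nu_+\le\Psib-g_0\mu(\mathcal O)<\Psib$.

\section{Proof of the Converse Part of Theorem~\ref{thm:train}}\label{app:convtrain}

\subsection{Reduction to the Outage Boundary}
Suppose that, along a sequence of blocklengths, there are codes of rate at least $R=\Ce-\nu/\sqrt n$. Keep the best $\lceil e^{nR}\rceil$ messages. Let $P_n(u,\Theta)$ be the average error probability given $H=H(R+u/\sqrt n,\Theta)$.

By~\eqref{eq:errlb}, \eqref{eq:xi}, and $L\ge0$, we have $P_n(u,\Theta)\ge1-\kappa/u^2-\kappa/n$ for $u\le-1$. Hence, for every $K\ge1$,
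\[
\epsilon\ge F\Big(R-\frac K{\sqrt n}\Big)-\frac{\kappa}{K\sqrt n}+\frac{f_0}{\sqrt n}\int\mu(d\Theta)\int_{-K}^KP_n(u,\Theta)\,du-o\Big(\frac1{\sqrt n}\Big).
\]
Expanding $F$ gives
\begin{equation}\label{eq:master}
\nu\ge\limsup_n\int\mu(d\Theta)\int_{-K}^KP_n(u,\Theta)\,du-K-\frac\kappa K .
\end{equation}
This holds for every feedback horizon.

\subsection{Training Does Not Reveal $u$}
Take $n_1=m$ and $\eta_n=\sqrt{m/n}$. If $\tr V_1>\eta_nn$, then $\tr V_1/m\to\infty$. Since $I$ grows only logarithmically in the power, \eqref{eq:Lreg} gives $L\ge\sqrt{mn}/\kappa$. This is much larger than $\sqrt n$, so the event in~\eqref{eq:errlb} occurs except with probability $o(1)$.

We may therefore work with the encoder that falls silent for good as soon as its next training symbol would make $\tr V_1$ exceed $\eta_nn$. For this encoder, \eqref{eq:xi} gives $N_1=o_P(\sqrt n)$.

Fix $\Theta$ such that $H^\circ=H(\Ce,\Theta)$ is regular, and let $|u|\le K$. Then $\|H-H^\circ\|=O(n^{-1/2})$. The relative entropy between the laws of $(J,Y_1)$ under $H$ and under $H^\circ$ is $\E\|X_1(H-H^\circ)\|^2=O(\eta_n)$, which tends to zero. The whole input $X$ is a function of $(J,Y_1)$. Replacing $H$ by $H^\circ$ changes $N_2$ by $o_P(\sqrt n)$. It changes $D\wedge B$ by $o(1)$, where $D=\sqrt n\,\Delta(V/n,H)$. So, for each $\delta>0$,
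\[
P_n(u,\Theta)\ge\Pb_{H^\circ}\big[u<D\wedge B-N_2/\sqrt n-\delta\big]-o(1).
\]
The random variables on the right no longer depend on $u$. Given $(J,Y_1)$, the term $N_2$ has mean zero and variance at most $\kappa n$. Integrating over $u$ and using~\eqref{eq:master}, we get
\begin{equation}\label{eq:red}
\nu\ge\limsup_n\int\E_{H^\circ}[D\wedge B]\,\mu(d\Theta)-\delta-\frac{\kappa}{K-B}.
\end{equation}

\subsection{Localization}
Choose a compact set $\cK$ of regular matrices on the outage boundary with probability at least $1-\delta$. Take $A$ and $B$ from Lemma~\ref{lem:bayes}. Draw $H_0=H(\Ce,\Theta_0)$ with $\Theta_0\sim\mu$. Let $\Theta$ be the direction of
\[
H'=H_0+n^{-1/4}A\,\Pi(H_0)\Xi .
\]
For fixed $\Xi$, the map $\Theta_0\mapsto\Theta$ tends to the identity in $C^1$ near $\cK$. It therefore changes the restriction of $\mu$ to $\cK$ by $o(1)$ in total variation.

The derivative of $C$ at $H_0$ vanishes in the direction $\Pi(H_0)\Xi$. Hence $H'-H(\Ce,\Theta)=O_P(n^{-1/2})$, and this difference is immaterial by the argument of the previous subsection.

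Reveal $H_0$, and apply Lemma~\ref{lem:bayes} with $P=\Pi(H_0)$, Gram matrix $V_1$, and $Q=V/n$. The integral in~\eqref{eq:red} is at least $\Psib-\kappa\delta-o(1)$. Letting $K\to\infty$ and then $\delta\to0$ gives $\nu\ge\Psib$.

\section{Proof of the Converse Parts of Theorem~\ref{thm:full}}\label{app:convfull}

Take $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$. Fix $u$, and fix $\Theta$ such that $H(\Ce,\Theta)$ is regular.

\subsection{The Noise Is Gaussian under Every Strategy}
Put $c_i=x_iH\Sigma_*^{-1}$, $B_*=\Sigma_*^{-1}-I$, and $\sigma^2=\tr(\Sigma_*^{-2}H^\dagger Q^*H)$. On $\{L>n^{3/4}\}$, the event in~\eqref{eq:errlb} occurs except with probability $o(1)$. On $\{L\le n^{3/4}\}$, Lemma~\ref{lem:wf}(a) and~\eqref{eq:Lreg} give $V_l/n_l=Q^*+O(n^{-1/8})$. On this event, summing over block $l$,
\begin{equation}\label{eq:mart}
N_l=\sum_i\big(2\re c_iw_i^\dagger+w_iB_*w_i^\dagger-\tr B_*\big)+o_P(\sqrt n),\qquad\sum_i\|c_i\|^2=n_l\sigma^2+o(n).
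\end{equation}

Shrink the $c_i$ predictably so that the running sum of $\|c_i\|^2$ never exceeds $n_l\sigma^2$. At the end of the block, add an independent real Gaussian whose variance is twice the unused part of this budget. Call the resulting sum $\sqrt n\,G_l$. The modification is a martingale whose conditional variance is $o(n)$ on $\{L\le n^{3/4}\}$. By stopping, $N_l/\sqrt n-G_l\to0$ in probability on that event.

Given the past, a summand in~\eqref{eq:mart} has characteristic function
\[
e^{-\mathrm i\theta\tr B_*}\det(I-\mathrm i\theta B_*)^{-1}\exp\big(-\theta^2c_i(I-\mathrm i\theta B_*)^{-1}c_i^\dagger\big).
\]
Let $\theta=\vartheta/\sqrt n$. For the modified sum, the product of these factors converges uniformly to $e^{-v\vartheta^2/2}$, where $v=\sigma^2+\frac12\tr B_*^2$. The complex exponential of the partial sums, divided by the running product, is a martingale of mean one. Hence $G_1$ is asymptotically $\mathcal N(0,v)$. So is $G_2$ conditionally on the first half, uniformly in the conditioning.

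With $G=G_1+G_2$, we obtain, for every $\delta\in(0,1)$,
\begin{equation}\label{eq:clt}
P_n(u,\Theta)\ge\Pb\big[u+G<L/\sqrt n-\delta\big]-o(1).
\end{equation}
Use $L\ge0$ and insert the result into~\eqref{eq:master}. This gives $\nu\ge-\delta-\kappa/K$, so $\nu_-\ge0$. Together with $\nu_+\le\Psib$, it proves Part 1.

\subsection{Part 2}
Let $D_1(H)=n_1\Delta(V_1/n_1,H)/\sqrt n$, which is determined by the first half. By~\eqref{eq:clt} and~\eqref{eq:Lreg}, for $\zeta>0$,
\begin{equation}\label{eq:extra}
P_n(u,\Theta)\ge\Pb[u+G<-\delta]+\Pb\big[-\delta\le u+G<\zeta-\delta,\ D_1(H)\ge\zeta\big]-o(1).
\end{equation}
We show that $D_1(H)\ge\zeta$ with probability bounded away from zero.

Choose $\Theta_0$ and $Z_0$ as in Appendix~\ref{app:ach}. Scale $Z_0$ so that $q_H(\Pi(H)Z_0)\ge1$ near $H_0$. For $\Theta$ near $\Theta_0$ and $|u|\le1$, let $H'$ be the multiple of $H+n^{-1/4}\Pi(H)Z_0$ with $C(H')=C(H)$. Then
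\[
H'-H=n^{-1/4}\Pi(H)Z_0+O(n^{-1/2}).
\]
Let $\mathcal A=\{D_1(H)<\zeta\}$. On $\mathcal A$, Lemma~\ref{lem:wf}(a) gives $\tr(\Pi V_1)\le\kappa\zeta\sqrt n$, so $\|X_1(H'-H)\|^2\le\kappa_1$ for some constant $\kappa_1$. Also on $\mathcal A$, \eqref{eq:taylor} gives $D_1(H')\ge(1-\kappa\sqrt\zeta)/3$. This is at least $\zeta$ if $\zeta$ is small.

Stop the experiment just before $\sum_i\|x_i(H'-H)\|^2$ would exceed $\kappa_1$. This does not affect $\mathcal A$, and the stopped laws under $H$ and $H'$ have relative entropy at most $\kappa_1$. The Bretagnolle--Huber inequality~\cite[Th.~2.2]{tsy} yields
\[
\Pb_H[D_1(H)\ge\zeta]+\Pb_{H'}[D_1(H')\ge\zeta]\ge\Pb_H[\mathcal A^c]+\Pb_{H'}[\mathcal A]\ge\tfrac12e^{-\kappa_1}.
\]
The map from the direction of $H$ to that of $H'$ tends to the identity in $C^1$. Hence the $\mu$-integral of $\Pb_H[D_1(H)\ge\zeta]$ over a small cap around $\Theta_0$ is at least some $c_1>0$.

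Choose $\tau$ so that $\Pb[|G_1|>\tau]<c_1/2$ for large $n$. Given the first half, and on $\{|G_1|\le\tau\}$, the variable $G_2$ places $u+G$ in the window in~\eqref{eq:extra} with probability bounded below. So the second term of~\eqref{eq:extra} adds to~\eqref{eq:master} a positive constant that does not depend on $\delta$ or $K$. This proves $\nu_->0$.

\subsection{Part 3}
Let $r=1$, $d=t-1$, and $s=e^{\Ce}-1$. On the outage boundary, $\lambda_1=s/\rho$, and all inactive modes have $a=\lambda_1/(1+s)$ and $b=\rho/(1+s)$. Put $\beta=\sqrt{ab}\le1/2$, so that $\Psib=2d\beta$. Also, $2v\le1$.

Because $\nu_-\ge0$, we may assume that $d$ is large. Set
\[
\vartheta^2=\frac{3\log d}{d-1},\qquad x=\beta(d-1)(2-3\vartheta),\qquad A^2=\frac a{\beta\vartheta},\qquad D=\sqrt n\,\Delta(V/n,H).
\]
For $|u|\le2d$, bound~\eqref{eq:clt} below by $\Pb[u+G<x-\delta]-\Pb[D<x]$. For other $u$, use $L\ge0$. Letting $K\to\infty$ in~\eqref{eq:master} gives
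\begin{equation}\label{eq:p3}
\nu\ge x-O(1)-\limsup_n\int\mu(d\Theta)\int_{-2d}^{2d}\Pb[D<x]\,du,
\end{equation}
where $O(1)$ is an absolute constant.

Let $H=H_0+n^{-1/4}\phi$, where $H_0=H(R+u_0/\sqrt n,\Theta_0)$ and $\phi=A\Pi(H_0)\Xi$. Then $u=u_0+b\|\phi\|^2+o(1)$, and the map $(u_0,\Theta_0)\mapsto(u,\Theta)$ asymptotically preserves $du\times\mu$. Since $\E[b\|\phi\|^2]=d\beta/\vartheta$, Markov's inequality gives $\Pb[b\|\phi\|^2>d^3]\le1/d$. So the last term of~\eqref{eq:p3} is at most
\begin{equation}\label{eq:p3b}
4+(4d+d^3)\,\limsup_n\sup_{H_0}\Pb[D<x\mid H_0].
\end{equation}

Use a basis whose first vector is parallel to $H_0$, and regard $\phi$ as a vector in $\mathbb C^d$. Write $Q=V/n$ in blocks $Q_{11}$, $Q_{21}$, $Q_{22}$, and put
\[
\alpha=n^{1/4}Q_{21}/Q_{11},\qquad E=\sqrt n\,(Q_{22}-Q_{21}Q_{21}^\dagger/Q_{11})\succeq0 .
\]
On $\{D<x\}$, Lemma~\ref{lem:wf} gives $Q_{11}\to\rho$ and shows that $\alpha$ and $E$ are bounded in probability. Expanding $\tr(\Pi(H)Q)=\tr Q-H^\dagger QH/\|H\|^2$, we find that on this event
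\[
D\ge a\sqrt n\,\tr(\Pi(H)Q)-o_P(1)=a\tr E+b\,\|\phi-\sqrt{\lambda_1}\,\alpha\|^2-o_P(1).
\]

Given $H_0$, the message, and the outputs, $\phi$ is Gaussian with precision $A^{-2}I+E+Q_{11}\alpha\alpha^\dagger$. Let $\phi'$ be its projection onto a $(d-1)$-dimensional subspace orthogonal to $\alpha$, and condition also on the remaining coordinate. Then $\phi'$ has precision $A^{-2}I+E'$, where $E'$ is a compression of $E$, with eigenvalues $e_i$. Whatever the mean of $\phi'$,
\[
\E\exp\Big(-\frac\vartheta\beta\big(a\tr E+b\|\phi'\|^2\big)\Big)\le\prod_{i=1}^{d-1}\frac{e^{\vartheta^2-\vartheta y_i}}{1+\vartheta/y_i},\qquad y_i=\frac{a(e_i+A^{-2})}\beta .
\]
For every $y>0$,
\[
\vartheta y+\log(1+\vartheta/y)\ge\vartheta y+\frac\vartheta{y+\vartheta}\ge2\vartheta-\vartheta^2.
\]
So the product is at most $\exp(-(d-1)(2\vartheta-2\vartheta^2))$. Markov's inequality gives
\[
\Pb[D<x\mid H_0]\le e^{-(d-1)\vartheta^2}+o(1)=d^{-3}+o(1).
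\]
By~\eqref{eq:p3} and~\eqref{eq:p3b}, $\nu\ge x-O(1)=\Psib-O(\sqrt{t\log t})$.

\section{Proof of Theorem~\ref{thm:erg}}\label{app:erg}

\subsection{Achievability}
Use the training scheme of Appendix~\ref{app:ach} in every fading block. This creates a memoryless channel from codeword triples to spans. With Haar inputs, its output law is $P_0$. By the Donsker--Varadhan inequality and~\eqref{eq:mgf}, its mutual information is at least $\E T-3rt\log n$.

By~\eqref{eq:metric}, $\E T\ge n\E C(H)-\sqrt n\,\E D_n-O(1)$. Because $t\ge2$ and the density of $H$ is continuous, $\E\|H\|^{-2}<\infty$. So the right side of~\eqref{eq:dom} is integrable. Since $\rho/t\le\gamma\le\rho+t\|H\|^{-2}$, so is $\gamma+\gamma^{-1}$. Dominated convergence and~\eqref{eq:meanU} give $\limsup_n\E D_n\le\E\Psi(H)+\kappa\delta$. Let $\delta\to0$.

\subsection{Converse}
Give the fading matrices to the receiver. The current $H$ is independent of the message and the past. By Fano's inequality and the chain rule, it suffices to bound $I(J;Y|H)$ over one block, uniformly over encoders and message distributions. This mutual information is at most $\E\log\big(p(Y|J,H)/g(Y|H)\big)$, for any $g$.

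Choose a compact set $\cK'\subset\reg$ of probability at least $1-\delta$, and a compact neighborhood $\cK\subset\reg$ of it.

For $H\notin\cK$, let the rows of $Y$ be i.i.d.\ $\CN(0,\Sigma_*)$ under $g$. The conditional expectation is then $nC(H)+\E[\tr(\Gamma V)\mid H]-n\rho/\gamma$, which is at most $nC(H)$.

For $H\in\cK$, use~\eqref{eq:dens} with a single block, and let $\Delta=\Delta(V/n,H)$. Let $N_*$ be $N_1$ with $\Sigma_1$ replaced by $\Sigma_*$. It has mean zero given $H$. By Lemma~\ref{lem:wf}(a),
\[
|N_1-N_*|\le\kappa\sqrt\Delta\,\xi_1\le\delta n\Delta+\frac{\kappa\xi_1^2}{\delta n}.
\]
Together with~\eqref{eq:xi} and~\eqref{eq:Lreg}, this gives
\[
I(J;Y|H)\le n\E C(H)-(1-\delta)\sqrt n\,\E\big[\big((\sqrt n\,\Delta)\wedge B\big)1\{H\in\cK\}\big]+O(\log n).
\]

Let $H_0$ have the law of $H$. The law of $H_0+n^{-1/4}A\Xi$ tends to that of $H$ in total variation. Apply Lemma~\ref{lem:bayes} for $H_0\in\cK'$, with $P=I$ and $Q=V/n$. The last expectation is then at least $\E\Psi(H)-\kappa\delta-o(1)$, where $\kappa$ depends only on $t$. Letting $\delta\to0$ completes the proof.

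\end{document}
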